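\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{{\mathbb F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\Large\bfseries A short proof of the existence of\\ Budaghyan-Carlet APN hexanomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r=2^m$ and $s=2^n$. The almost perfect nonlinear (APN) hexanomials of
Budaghyan and Carlet \cite{BC} depend on a coefficient $c\in\F_{r^2}$ for which
$y^{s+1}+cy^s+c^ry+1$ vanishes at no $(r+1)$th root of unity.
Bluher \cite{Bluher} proved that such a coefficient exists precisely when $m>1$
and $n/m$ is not an odd integer. We give a short proof of this theorem.
It exhibits $r-2$ candidates for $c$, all on one line, and shows that at most
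$r-3$ of them fail. We also recover Bluher's conclusion that for all $m$ and $n$,
some hexanomial in the family has all its nonzero derivatives
$2^{\GCD(m,n)}$-to-one.
\end{abstract}

\section{Introduction}

Let $f$ map a finite field of characteristic two to itself. The
{\it nonzero derivatives} of $f$ are the maps $x\mapsto f(x+a)+f(x)$ with $a\ne0$.
We call a map $\ell$-to-one if each of its nonempty fibers has $\ell$ elements.
A derivative takes the same value at $x$ and $x+a$, so at best it is two-to-one.
When every nonzero derivative is two-to-one, $f$ is called
{\it almost perfect nonlinear} (APN). Such functions offer optimal resistance to
differential cryptanalysis \cite{Nyberg}.

Throughout, $m$ and $n$ are positive integers, $r=2^m$, $s=2^n$, and $k=\GCD(m,n)$.
The Budaghyan-Carlet hexanomial with coefficients $c\in\F_{r^2}$ and
$d\in\F_{r^2}\setminus\F_r$ is
\begin{equation}
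F(x)=x(x^s+x^r+cx^{rs})+x^s(c^rx^r+dx^{rs})+x^{(s+1)r}, \label{Fdef}
\end{equation}
regarded as a function on $\F_{r^2}$. Its derivatives are governed by the values of
$$G(c,y)=y^{s+1}+cy^s+c^ry+1$$
on $\mu_{r+1}=\{y\in\F_{r^2}: y^{r+1}=1\}$, a cyclic group of odd order $r+1$.

\begin{theorem}[Budaghyan and Carlet \cite{BC}]
Suppose $G(c,y)\ne0$ for every $y\in\mu_{r+1}$. Then each nonzero derivative of
$F$ is $2^k$-to-one.
\end{theorem}

Following \cite{Bluher}, we call $(r,s)$ {\it BC-compatible} when this hypothesis
holds for some $c\in\F_{r^2}$. Our purpose is to give a simpler proof of the
following criterion.

\begin{theorem}[Bluher \cite{Bluher}]
For $(r,s)$ to be BC-compatible, it is necessary and sufficient that $m>1$ and
that $n/m$ not be an odd integer.
\end{theorem}

The first suitable coefficients were found by computer \cite{BC}. For $k=1$,
Bracken, Tan, and Tan \cite{BTT} constructed them when $m$ is even and prime to~3,
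and Qu, Tan, and Li \cite{QTL} extended this to all even $m$.
Bluher's proof of Theorem~2 bounds the number of unsuitable $c$ in the whole of
$\F_{r^2}$. It splits according to whether $r+1$ divides $s-1$, and in the harder
case it estimates the overlaps of $r+1$ sets by constructing common elements in
three subcases. G\"olo\u{g}lu \cite{Gologlu} later went further, describing and
counting all suitable $c$. His method uses a decomposition of $\F_{r^2}$ by traces
to relate the problem to the map $x\mapsto x^{s+1}+x$ on $\F_r$.

Our proof of existence needs no case distinction, overlap estimate, or reduction
to a normal form, although it does not give G\"olo\u{g}lu's count. We choose
$a,b\in\mu_{r+1}$ so that $G(a,y)$ and $G(b,y)$ have four distinct roots between
them, and let $c$ run over the other $r-2$ points of the $\F_r$-line through $a$
and $b$. None of those four roots can be a root of $G(c,y)$, and each of the
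remaining $r-3$ elements of $\mu_{r+1}$ rules out at most one $c$.

The new step is the restriction to this line. The roots of $G(a,y)$ for
$a\in\mu_{r+1}$ already appear in \cite{Bluher}, through the identities
$G(y,y)=G(y^{-s},y)=0$. The device of writing $G$ as a combination of two factored
polynomials occurs in \cite{BTT}, where the factors are different and the
conclusion comes from comparing cubes with non-cubes. Our final count is a variant
of the familiar observation that $x^{s+1}+x$ omits a value on $\F_r$ because it
vanishes twice.

Theorems 1 and 2, with a remark about the case $m\mid n$, give the existence result.

\begin{theorem}[Bluher \cite{Bluher}]
Given any $m,n\ge1$ and any $d\in\F_{r^2}\setminus\F_r$, there is a
$c\in\F_{r^2}$ for which each nonzero derivative of $F$ is $2^k$-to-one.
When $k=1$, this $F$ is APN.
\end{theorem}

We prove all three theorems, using only basic properties of finite fields.
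The new argument is in Section~3, which can be read independently of Section~2.

\section{Proof of Theorem 1}

This section contains the computation of Budaghyan and Carlet, as presented in
\cite{Bluher}, with the terms grouped so that it also serves for Theorem~3.
For now, $c\in\F_{r^2}$ is arbitrary. On $\F_{r^2}$, define
$$T(x)=x+x^r,\qquad N(x)=x^{r+1},\qquad Q(x)=T(x^{s+1}+cx^{rs+1}).$$
These functions take values in $\F_r$, and expanding (\ref{Fdef}) shows that
$$F(x)=Q(x)+N(x)+d\,N(x)^s.$$

Fix a nonzero $a\in\F_{r^2}$ and put $D_a(x)=F(ax+a)+F(ax)+F(a)$. Each exponent in
(\ref{Fdef}) is a sum $v+w$ of two powers of two, and
$(x+1)^{v+w}+x^{v+w}+1=x^v+x^w$. Hence $D_a$ is additive, and the derivative
$F(x+a)+F(x)=D_a(x/a)+F(a)$ is $|\Ker D_a|$-to-one.

Since $N(ax+a)+N(ax)+N(a)=N(a)T(x)$, we have
$$D_a(x)\in\F_r+d\,\bigl(N(a)T(x)\bigr)^s.$$
The elements $1$ and $d$ are linearly independent over $\F_r$, so $D_a(x)=0$ forces
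$T(x)=0$, that is, $x\in\F_r$. For $x\in\F_r$ the terms involving $N$ contribute
nothing to $D_a(x)$, and $Q(ax)=x^{s+1}Q(a)$, so $D_a(x)=(x^s+x)Q(a)$. Finally,
$$Q(a)=a^{(s+1)r}+ca^{rs+1}+c^ra^{r+s}+a^{s+1}=a^{s+1}G(c,a^{r-1}).$$
Therefore
\begin{equation}
\Ker D_a=\{x\in\F_r : (x^s+x)\,G(c,a^{r-1})=0\}. \label{kernel}
\end{equation}
As $a^{r-1}\in\mu_{r+1}$, the hypothesis of Theorem~1 gives $G(c,a^{r-1})\ne0$.
The kernel is then $\F_r\cap\F_s=\F_{2^k}$, and Theorem~1 follows. \qed

\section{Proof of Theorem 2}

We begin by restating the condition on $n/m$ as a divisibility condition, as is
done in \cite{Bluher}.

\begin{lemma}
The quotient $n/m$ is an odd integer exactly when $r+1$ divides $s+1$.
\end{lemma}

\begin{proof}
Write $n=qm+j$ with $0\le j<m$. Then
\begin{equation}
s=r^q2^j\equiv(-1)^q2^j \pmod{r+1}. \label{residue}
\end{equation}
The integer $1+(-1)^q2^j$ has absolute value less than $r+1$. So it is divisible by
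$r+1$ just when it is zero, which means that $j=0$ and $q$ is odd.
\end{proof}

Because $r+1$ is odd, $y\mapsto y^{-s}$ is an automorphism of $\mu_{r+1}$.
Denote its inverse by $a\mapsto a'$. For $a\in\mu_{r+1}$ we have $a^r=1/a$, and so
\begin{equation}
G(a,y)=(y+a)(y^s+1/a). \label{factor}
\end{equation}
Thus the roots of $G(a,y)$ in $\mu_{r+1}$ are exactly $a$ and $a'$.
They coincide if and only if $a$ lies in the subgroup
$$H=\{y\in\mu_{r+1}: y^{s+1}=1\}.$$
By the lemma, $H=\mu_{r+1}$ if and only if $n/m$ is an odd integer.

\begin{proof}[Proof of Theorem 2]
{\it Necessity} (as in \cite{Bluher}). Suppose that $r=2$ or $H=\mu_{r+1}$. We must
find a root in $\mu_{r+1}$ for each $c\in\F_{r^2}$. Since $G(0,1)=0$, we may assume
$c\ne0$. If $r=2$, then $c\in\mu_3$, and $y=c$ is a root by (\ref{factor}).
If $H=\mu_{r+1}$, then $G(c,y)=c/y+c^ry$ on $\mu_{r+1}$, which vanishes when
$y^2=c^{1-r}$. Such a $y$ exists, since $c^{1-r}\in\mu_{r+1}$ and squaring permutes
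this group.

\medskip
{\it Sufficiency.} Suppose that $r\ge4$ and $H\ne\mu_{r+1}$. The index of $H$ is
odd, hence at least~3, so at least $2(r+1)/3>3$ elements of $\mu_{r+1}$ lie
outside $H$. Let $a$ be one of them. Choose another, $b$, with $b\ne a$, $b\ne a'$,
and $b'\ne a$; this is possible because each condition forbids just one value.
Then $a,a',b,b'$ are distinct.

For $t\in\F_r\setminus\{0,1\}$, put $c_t=ta+(1+t)b$. Since $t^r=t$,
\begin{equation}
G(c_t,y)=t\,G(a,y)+(1+t)\,G(b,y). \label{line}
\end{equation}
If $y\in\{a,a',b,b'\}$, then exactly one summand on the right is zero, so
$G(c_t,y)\ne0$. If $y$ is any of the other $r-3$ elements of $\mu_{r+1}$, then the
right side of (\ref{line}) is a polynomial in $t$ of degree at most one, with
constant term $G(b,y)\ne0$, so it vanishes for at most one $t$. There are $r-2$
choices of $t$, and at most $r-3$ have been excluded. For any remaining choice,
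$G(c_t,y)$ has no root in $\mu_{r+1}$.
\end{proof}

\section{Proof of Theorem 3}

If $m\nmid n$, then $m>1$ and $n/m$ is not an integer, so Theorem~2 supplies a
coefficient $c$ to which Theorem~1 applies. If $m\mid n$, then every $c$ works, as
Bluher observed: here $x^s=x$ on $\F_r$, so (\ref{kernel}) gives $\Ker D_a=\F_r$,
which has $2^m=2^k$ elements. \qed

\begin{remark}
The line can be named in advance. If $\zeta$ is any generator of $\mu_{r+1}$, then
the coefficient in Theorem~3 can be taken from $\zeta+\F_r$. To see this, we may
assume $m\nmid n$. Then $0<j<m$ in (\ref{residue}), so
$s\not\equiv\pm1\pmod{r+1}$, and hence $\zeta'\ne\zeta^{\pm1}$. With $a=\zeta$ and
$b=1/\zeta$, the elements $a,a',b,b'$ are $\zeta,\zeta',1/\zeta,1/\zeta'$, which are
distinct. The proof of Theorem~2 applies to this pair, and
$c_t=\zeta+(1+t)(\zeta+\zeta^r)\in\zeta+\F_r$.
\end{remark}

\end{document}
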